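\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\sfD}{\mathsf D}
\newcommand{\sfc}{\mathsf c}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

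\title{A sharp form of the Vafa--Witten inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented Riemannian $n$-manifold with a $1$-Lipschitz map of nonzero degree to the unit sphere, and let $D$ be a Dirac operator on $M$, coupled to an arbitrary gauge field. We prove that a smoothed Riesz mean of the eigenvalues of $|D|$ is bounded below, at every energy, by the Weyl term of the sphere times the degree. Equality holds at every energy for the round sphere. This extends the sharp Vafa--Witten bound from the lowest eigenvalue to the whole spectrum. We deduce a sharp and rigid comparison of Poisson traces, a bound for the $k$-th eigenvalue whose constant is asymptotically optimal in high dimensions, and a version of Llarull's scalar curvature inequality involving all eigenvalues of a Schr\"odinger operator. The proof combines an index theorem on the cone over $M$ with a trace inequality for divided differences.
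\end{abstract}

\maketitle

\section{Introduction}

Among the more surprising applications of index theory is the theorem of Vafa and Witten \cite{VW}, see also \cite{At}, that a gauge field cannot push the spectrum of the Dirac operator far from zero. On a closed spin manifold of dimension $n$, the $k$-th eigenvalue in absolute value of a twisted Dirac operator is at most $Ck^{1/n}$, where $C$ depends neither on the twisting bundle nor on its connection. Gromov \cite{Gr} developed the geometric side of this result: the constant is controlled by the size of the manifold, as measured for instance by Lipschitz maps onto spheres, and no curvature bound is needed. Through the Lichnerowicz formula, bounds of this kind restrict scalar curvature. There are also versions in noncommutative geometry, for which we refer to \cite{PW}.

It is a natural problem to find the sharp form of these inequalities. This has been done for the lowest eigenvalue, as we recall below. To our knowledge the problem has remained open for the rest of the spectrum when $n\geq2$. One difficulty is to decide what should be compared, since the round sphere does not maximize the individual eigenvalues, nor their partial sums. Another is that the argument of Vafa and Witten, which estimates the norm of the difference of two Dirac operators, does not produce the constant in Weyl's law. We give here an inequality which involves all the eigenvalues and is an equality for the round sphere at every energy.

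We first fix some terminology. Let $(M,g)$ be a closed oriented Riemannian manifold of dimension $n\ge2$. Let $\calE$ be a Hermitian bundle of rank $q$ over $M$ with a Clifford multiplication, normalized by $c(\xi)^*=c(\xi)$ and $c(\xi)^2=|\xi|^2$. If $\theta^1,\dots,\theta^n$ is an oriented orthonormal coframe, then
\[
\omega=i^{\lfloor n/2\rfloor}c(\theta^1)\cdots c(\theta^n)
\]
is a self-adjoint involution. By a \emph{Dirac operator} we mean a formally self-adjoint first order differential operator $D$ on $\calE$ with $[D,\phi]=-ic(d\phi)$ for all smooth functions $\phi$, subject to the conditions
\begin{itemize}
\item[i)] $\omega=1$ if $n$ is odd;
\item[ii)] $\omega D=-D\omega$ if $n$ is even.
\end{itemize}
The main example is the spin Dirac operator twisted by a Hermitian bundle with unitary connection. Another is the signature operator, so that $M$ need not be spin. We write $0\le\lambda_1\le\lambda_2\le\cdots$ for the eigenvalues of $|D|$, repeated according to multiplicity, and $x_+=\max(x,0)$.

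Our main result is the following.

\begin{thm}\label{main}
Let $D$ be a Dirac operator on $M$, let $f:M\to S^n$ be a smooth $1$-Lipschitz map to the unit sphere, and put $N=2q\,|\deg f|$. Then for every $\Lambda>0$,
\begin{equation}\label{eq:main}
\sum_{j=1}^\infty\ \int_{[-\frac12,\frac12]^n}(\Lambda-\lambda_j-u_1-\dots-u_n)_+^4\,du\ \geq\ N\,\frac{4!}{(n+4)!}\,\Lambda^{n+4}.
\end{equation}
Equality holds for all $\Lambda$ when $D$ is the spin Dirac operator of $S^n$ and $f$ is the identity.
\end{thm}

The right side of \eqref{eq:main} is exactly the Weyl term
\[
q\,|\deg f|\,\frac{\vol(S^n)}{(2\pi)^n}\int_{\R^n}(\Lambda-|\xi|)_+^4\,d\xi .
\]
Thus as $\Lambda\to\infty$ the theorem reduces to the inequality $\vol(M)\ge|\deg f|\vol(S^n)$. As $\Lambda\to0$ it gives $\lambda_1\le n/2$ when $\deg f\neq0$. It applies to every closed oriented manifold after rescaling: for maps to the sphere of radius $\rho$, replace $\lambda_j$ by $\rho\lambda_j$.

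The average over the cube cannot be dropped, since on the round sphere $\lambda_1=n/2$. Nor can one compare with the round sphere term by term. For example, $d+d^*$ on $S^2$ has $q=4$, and its first eight eigenvalues in absolute value are $0,0$ and six copies of $\sqrt2$. For two copies of the spin Dirac operator they all equal $1$, and $6\sqrt2>8$.

An explicit upper bound for the lowest Dirac eigenvalue by the method of Vafa and Witten was obtained by Baum \cite{Baum}. Herzlich \cite{He} proved that the round metric has the largest $\lambda_1$ among all metrics on $S^n$ which dominate it. Analogous results for complex projective space and for other symmetric spaces are due to Davaux and Min-Oo \cite{DM} and Goette \cite{Go}. More recently, B\"ar \cite{Ba2} proved the sharp bound for $\lambda_1$ on any closed spin manifold in terms of its hyperspherical radius. These are the results closest to ours, and they concern only the bottom of the spectrum. In form, \eqref{eq:main} is closer to Kr\"oger's inequality \cite{Kr} for the Neumann eigenvalues of a Euclidean domain.

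The proof takes place on the cone over $M$, where $f$ extends to a $1$-Lipschitz map to $\R^{n+1}$. We couple the Dirac operator of the cone to this map as in Witten's deformation \cite{Wi}. The square of the resulting operator is a harmonic oscillator, whose spectrum is an explicit function of the $\lambda_j$, plus $n+1$ terms of norm at most one. Its supertrace is odd in each of these terms separately, and the next definition records this structure.

\begin{defn}\label{parity}
A \emph{parity system} on a Hilbert space consists of a self-adjoint operator $H$, bounded below and with compact resolvent, self-adjoint operators $U_0,\dots,U_n$ of norm at most one, and self-adjoint involutions $\tau,e_0,\dots,e_n$, such that
\begin{itemize}
\item[i)] $\tau$ commutes with $H$ and with every $U_i$;
\item[ii)] $e_j$ commutes with $H$ and with $U_i$ for $i\ne j$, and anticommutes with $\tau$ and $U_j$.
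\end{itemize}
We write $U=U_0+\dots+U_n$.
\end{defn}

Theorem \ref{main} rests on two results, one geometric and one about operators. If $B$ is self-adjoint and anticommutes with $\tau$, then $\ind B$ denotes the trace of $\tau$ on $\ker B$.

\begin{thm}\label{cone}
Let $D$ and $f$ be as in Theorem \ref{main}. If $n$ is even, assume that $\omega$ has trace zero on $\ker D$. Then there are a parity system and an even integer $\kappa>0$ with the following properties. The eigenvalues of $H$ are the numbers
\[
2\lambda_j+2m+1,\qquad j\ge1,\ m\ge0,
\]
each repeated $\kappa/2$ times. Moreover $H+U=B^2$, where $B$ is self-adjoint, anticommutes with $\tau$, and satisfies $|\ind B|=2^{-n-2}\kappa N$.
\end{thm}

\begin{thm}\label{str}
For every parity system and every $a\in\R$,
\begin{align}
\frac{\big|\Tr\tau\,(a-H-U)_+^{n+4}\big|}{(n+4)!}&\le\frac1{6\cdot2^{n+1}}\int_{[-1,1]^{n+1}}\Tr\,(a-H-z_0-\dots-z_n)_+^3\,dz,\label{eq:str4}\\
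\frac{\big|\Tr\tau\,(a-H-U)_+^{n+2}\big|}{(n+2)!}&\le\frac12\int_{-1}^1\Tr\,(a+n+1-H-z)_+\,dz.\label{eq:str2}
\end{align}
\end{thm}

With exponentials in place of truncated powers, such estimates follow from Duhamel's formula and H\"older's inequality, as in the work of Getzler and Szenes \cite{GS} on the JLO cocycle. Upper bounds for individual eigenvalues call for functions which vanish at high energy. For these we replace H\"older's inequality by an argument based on a factorization of matrix functions due to Kre\u\i n and Langer \cite{KL}.

We record three consequences, assuming in each that $\deg f\neq0$. The first is the Vafa--Witten inequality with explicit constants.

\begin{cor}\label{eigen}
For every $k\ge0$,
\[
\lambda_{k+1}\le\binom{n+2}{2}^{1/n}\Big(\frac{n!\,k}{N}\Big)^{1/n}+\frac{(n+1)(n+2)}{2n}.
\]
\end{cor}

On the round sphere $\lambda_k\sim(n!\,k/N)^{1/n}$. Hence the coefficient of $k^{1/n}$ is optimal up to the factor $\binom{n+2}2^{1/n}$, which tends to $1$ as $n\to\infty$.

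\begin{cor}\label{poisson}
For every $\beta>0$,
\begin{equation}\label{eq:poisson}
\Tr e^{-\beta|D|}\ge\frac{N}{(2\sinh(\beta/2))^n}.
\end{equation}
If $M$ is connected and equality holds for one $\beta$, then $f$ is an isometry. If moreover $D$ is a twisted spin Dirac operator, then the twisting connection is flat. Conversely, equality holds for all $\beta$ in that case.
\end{cor}

The last consequence involves only the nonnegative scalar Laplacian $\Delta$ and the scalar curvature.

\begin{cor}\label{scalar}
Suppose that $M$ is spin and that $L_M=\Delta+\frac14(\scal-n+1)$ is nonnegative. Then for every $\beta>0$,
\[
\Tr e^{-\beta\sqrt{L_M}}\ \ge\ |\deg f|\,\Tr e^{-\beta\sqrt{L_{S^n}}}.
\]
If $M$ is connected and equality holds for one $\beta$, then $f$ is an isometry.
\end{cor}

Letting $\beta\to\infty$ shows that the lowest eigenvalue of $4\Delta+\scal$ is at most $n(n-1)$; this is trivially true if $L_M$ has a negative eigenvalue. In particular one recovers Llarull's inequality \cite{Ll} $\min\scal\le n(n-1)$ for $1$-Lipschitz maps.

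Some questions are not settled here. We do not know the least exponent which can replace $4$ in \eqref{eq:main}, nor the best constant in Corollary \ref{eigen} in a fixed dimension. Our method also does not give the analogue of \eqref{eq:poisson} for the heat trace $\Tr e^{-tD^2}$.

In \S\ref{sec:cone} we introduce the Dirac operator of the cone, choose a self-adjoint extension and diagonalize the associated oscillator. The operator $B$ is constructed and its index computed in \S\ref{sec:B}, which proves Theorem \ref{cone}. Theorem \ref{str} is proved in \S\ref{sec:str}, and the main theorem and its corollaries in \S\ref{sec:proofs}. The inequality for divided differences used in \S\ref{sec:str} is proved in the Appendix.

\section{Dirac operators and the cone}\label{sec:cone}

The analysis in this section is by separation of variables, following Cheeger \cite{Ch} and Chou \cite{Chou}. We keep the hypotheses of Theorem \ref{cone} throughout this section and the next. The manifold $M$ is allowed to be disconnected.

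\subsection{Clifford variables}
Fix $n+3$ pairwise anticommuting Hermitian involutions $\eta,\gamma,e_0,\dots,e_n$ on a space $\mathbb C^\kappa$; necessarily $\kappa$ is even. On the bundle $\calW=\calE\otimes\mathbb C^\kappa$ put
\[
\sfD=D\otimes\eta,\qquad\sfc(\xi)=c(\xi)\otimes\eta,\qquad e(y)=\sum_{j=0}^ny_je_j\quad(y\in\R^{n+1}).
\]
The $2n+2$ involutions $\gamma,\sfc(\theta^1),\dots,\sfc(\theta^n),e_0,\dots,e_n$ anticommute pairwise. Therefore
\begin{equation}\label{eq:tau}
\tau=(-i\gamma e_0)\prod_{j=1}^n\big(-i\,\sfc(\theta^j)e_j\big)
\end{equation}
is a self-adjoint involution which anticommutes with each of them. It is a constant multiple of $\omega\otimes\eta^n\gamma e_0\cdots e_n$. Since $\omega D=(-1)^{n-1}D\omega$, it also anticommutes with $\sfD$.

Next choose a self-adjoint involution $J$ of $L^2(M,\calE)$ which equals $\sgn D$ on $(\ker D)^\perp$ and satisfies $\omega J=(-1)^{n-1}J\omega$. For odd $n$ take $J=1$ on $\ker D$. For even $n$ let $J$ exchange the two eigenspaces of $\omega$ in $\ker D$, which have the same dimension by hypothesis. On $V=L^2(M,\calW)$ define the self-adjoint operators
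\[
K=-i\gamma\,\sfD,\qquad\sigma=-i\gamma\,(J\otimes\eta).
\]
Then $K^2=\sfD^2$, $\sigma^2=1$ and $K=\sigma|K|=|K|\sigma$. Both $K$ and $\sigma$ anticommute with $\gamma$ and commute with $\tau$ and the $e_j$.

Let $V_+=\ker(\sigma-1)$, so that $V=V_+\oplus\gamma V_+$. The eigenvalues of $K$ on $V_+$ are the $\lambda_j$, each repeated $\kappa/2$ times. If $Kv=\mu v$, then $K\gamma v=-\mu\gamma v$.

\subsection{The oscillator}
Let $X=(0,\infty)\times M$ carry the cone metric $dr^2+r^2g$, and let $\calH=L^2((0,\infty),dr;V)$. The operator
\[
\calD=-i\gamma\,\partial_r+r^{-1}\sfD=-i\gamma\,(\partial_r-r^{-1}K)
\]
is of Dirac type for this metric and is formally self-adjoint on $\calH$. We define it initially on the span $\calC$ of the sections
\begin{equation}\label{eq:core}
u=r^\mu\big(a(r)\,v+b(r)\,\gamma v\big),\qquad v\in V_+,\quad Kv=\mu v,
\end{equation}
where $a$ is an even and $b$ an odd Schwartz function on $\R$. These sections are smooth on $X$, and bounded because $\mu\ge0$. We have
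\begin{equation}\label{eq:dunkl}
\calD u=-i\,r^\mu\big((b'+2\mu b/r)\,v+a'\,\gamma v\big).
\end{equation}
Thus $\calD$ preserves $\calC$, and it is symmetric there since $b(0)=0$. The operators $\tau$ and $e_j$ preserve $\calC$ and anticommute with $\calD$.

\begin{lemma}\label{osc}
The operators $\calD$ and $H=\calD^2+r^2$ are essentially self-adjoint on $\calC$. Denote their closures by the same letters. Then $H$ has compact resolvent and the spectrum stated in Theorem \ref{cone}. Its form domain is $\calQ=\dom\calD\cap\dom r$, and $\calC$ is dense in $\calQ$.
\end{lemma}

\begin{proof}
We have $\calD^2=-\partial_r^2+r^{-2}(K^2-K)$. For $\alpha>-1$ the Laguerre functions
\[
\ell^\alpha_m(r)=r^{\alpha+1/2}L_m^{(\alpha)}(r^2)\,e^{-r^2/2},\qquad m\geq0,
\]
form an orthogonal basis of $L^2(0,\infty)$ and satisfy
\begin{equation}\label{eq:laguerre}
\big(-\partial_r^2+(\alpha^2-\tfrac14)r^{-2}+r^2\big)\ell_m^\alpha=(4m+2\alpha+2)\,\ell^\alpha_m .
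\end{equation}
Let $v$ run through an orthonormal eigenbasis of $K$ in $V_+$. The sections $\ell_m^{\mu-1/2}v$ and $\ell_m^{\mu+1/2}\gamma v$ lie in $\calC$ and form an orthogonal basis of $\calH$. They are eigenvectors of $H$, with eigenvalues $2\mu+4m+1$ and $2\mu+4m+3$. This gives the essential self-adjointness and the spectrum of $H$.

For fixed $v$, the first $k+1$ of these eigenvectors span the sections \eqref{eq:core} for which $e^{r^2/2}(a+b)$ is a polynomial of degree at most $k$. On this space $\|\calD u\|^2\le\langle Hu,u\rangle\le(2\mu+2k+1)\|u\|^2$, and by \eqref{eq:dunkl} the operator $\calD$ raises $k$ by at most one. Hence the eigenvectors are analytic vectors for $\calD$, which is essentially self-adjoint by Nelson's theorem.

Finally, let $\chi_R(r)=\chi(r/R)$, where $\chi\in C_c^\infty(\R)$ is real, even and equal to $1$ near $0$. Multiplication by $\chi_R$ preserves $\calC$, and $[\calD,\chi_R]=-i\gamma\chi_R'$. If $u\in\calQ$, then $\chi_Ru\to u$ in $\calQ$ as $R\to\infty$. If $u_k\in\calC$ tends to $u$ in the graph norm of $\calD$, then $\chi_Ru_k\to\chi_Ru$ in $\calQ$. So $\calQ$ is the closure of $\calC$ in the form norm of $H$.
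\end{proof}

\section{Construction of the parity system}\label{sec:B}

\subsection{The deformed operator}
Write $f=(f_0,\dots,f_n)$ and let $F=rf:X\to\R^{n+1}$. Put
\[
U_j=[\calD,F_j]\,e_j=-i\big(f_j\gamma+\sfc(df_j)\big)e_j .
\]
This is a self-adjoint endomorphism of $\calW$. The $j$-th coordinate function on $S^n$ has gradient of length $(1-x_j^2)^{1/2}$ and $f$ is $1$-Lipschitz, so
\[
U_j^2=f_j^2+|df_j|^2\le1 .
\]
The commutation relations in Definition \ref{parity} follow at once from those in \S\ref{sec:cone}. Hence $H$, $U_j$, $\tau$ and $e_j$ form a parity system.

For $t>0$ and $y\in\R^{n+1}$ define
\[
B_{t,y}=\calD+t\,e(F-y),\qquad\dom B_{t,y}=\calQ,
\]
and let $B=B_{1,0}$. These operators anticommute with $\tau$.

\begin{lemma}\label{sa}
The operator $B_{t,y}$ is self-adjoint with compact resolvent, and for $u\in\calQ$,
\begin{equation}\label{eq:square}
\|B_{t,y}u\|^2=\|\calD u\|^2+t^2\big\||F-y|\,u\big\|^2+t\langle Uu,u\rangle .
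\end{equation}
In particular $B^2=H+U$.
\end{lemma}

\begin{proof}
As differential operators, $\calD\,e(F)+e(F)\calD=U$. If $u\in\calC$, then $u=O(1)$ and $e(F)u=O(r)$ as $r\to0$, so integration by parts gives $2\operatorname{Re}\langle\calD u,e(F)u\rangle=\langle Uu,u\rangle$ with no boundary term. Also $\operatorname{Re}\langle\calD u,e(y)u\rangle=0$, because $e(y)$ preserves $\calC$ and anticommutes with $\calD$. This proves \eqref{eq:square} on $\calC$, and by density on $\calQ$. Since $|F|=r$, the graph norm of the symmetric operator $B_{t,y}$ is equivalent to the norm of $\calQ$, so $B_{t,y}$ is closed.

Let $u\in\dom B_{t,y}^*$. The cutoff $\chi_R$ maps $\dom\calD$ into $\calQ$, and $\chi_R\,e(F-y)$ is bounded. Hence $w\mapsto\langle\calD w,\chi_Ru\rangle$ is bounded on $\dom\calD$ in the norm of $\calH$. It follows that $\chi_Ru\in\calQ$, and
\[
B_{t,y}\chi_Ru=\chi_RB_{t,y}^*u-i\gamma\chi_R'u\longrightarrow B^*_{t,y}u\qquad(R\to\infty).
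\]
Thus $u\in\calQ$ and $B_{t,y}$ is self-adjoint. The inclusion $\calQ\subset\calH$ is compact by Lemma \ref{osc}. Finally, $B^2$ and $H+U$ have the same closed quadratic form.
\end{proof}

\subsection{The index}
The index is computed by localization \cite{Wi}, in the form given by Simon \cite{Si}. We include the argument to show that the tip of the cone contributes nothing.

\begin{prop}\label{index}
We have $\ind B=(-2)^{-n-1}\kappa\,q\deg f$.
\end{prop}

\begin{proof}
The $B_{t,y}$ form a continuous family of Fredholm operators from $\calQ$ to $\calH$, all odd with respect to $\tau$, so they have the same index. Take for $y\in S^n$ a regular value of $f$. Then $F^{-1}(y)=\{1\}\times f^{-1}(y)$ is finite. Orient $X$ by $dr\wedge\theta^1\wedge\dots\wedge\theta^n$. At each $p\in F^{-1}(y)$ the differential $dF_p$ is invertible, and $\sum_p\sgn\det dF_p=\deg f$.

Choose oriented normal coordinates $x_0,\dots,x_n$ on $X$ at $p$ and an oriented orthonormal basis $w_0,\dots,w_n$ of $\R^{n+1}$ such that $dF_p(\partial_j)=a_jw_j$ with $a_j\ne0$. Trivialize $\calW$ near $p$, respecting the metric and $\tau$, and let $\sfc_j$ be the value of $i[\calD,x_j]$ at $p$. The model operator on $L^2(\R^{n+1},\calW_p)$ is
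\[
B_p=\sum_j\big(-i\sfc_j\partial_j+ta_jx_j\,e(w_j)\big),\qquad
B_p^2=\sum_j\big(-\partial_j^2+t^2a_j^2x_j^2+ta_jW_j\big),
\]
where the $W_j=-i\sfc_je(w_j)$ are commuting self-adjoint involutions. Their product is $\tau$, since \eqref{eq:tau} is unchanged by oriented changes of the two orthonormal frames. Conjugation by $e(w_j)$ reverses the sign of $W_j$ alone, so all joint eigenspaces have dimension $2^{-n-1}\kappa q$. The kernel of $B_p$ consists of a Gaussian times the joint eigenspace where $W_j=-\sgn a_j$ for all $j$. On it $\tau=(-1)^{n+1}\sgn\det dF_p$. The remaining eigenvalues of $B_p^2$ are at least $2\delta t$, where $\delta$ is the least of the numbers $|a_j|$ over all $p$ (or $\delta=1$ if there is no $p$).

For large $t$, choose smooth functions with $\chi_\infty^2+\sum_p\chi_p^2=1$ and gradients $O(t^{2/5})$, where $\chi_p$ equals $1$ within distance $t^{-2/5}$ of $p$ and vanishes beyond twice this distance. They preserve $\calQ$, because elements of $\calQ$ are locally in the Sobolev space $H^1$, and compactly supported $H^1$ sections lie in $\calQ$. We have
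\[
\|B_{t,y}u\|^2=\|B_{t,y}\chi_\infty u\|^2+\sum_p\|B_{t,y}\chi_pu\|^2+O(t^{4/5})\|u\|^2 .
\]
On the support of $\chi_\infty$, which includes a neighbourhood of the tip, $|F-y|\ge c_0t^{-2/5}$ for some $c_0>0$. By \eqref{eq:square}, the first term is therefore at least $(c_0^2t^{6/5}-(n+1)t)\|\chi_\infty u\|^2$. For $u$ supported in $\operatorname{supp}\chi_p$,
\[
\|(B_{t,y}-B_p)u\|\le Ct^{-2/5}\|\nabla u\|+Ct^{1/5}\|u\|\le o(1)\big(\|B_pu\|+t^{1/2}\|u\|\big).
\]
Now apply the min-max principle in each eigenspace of $\tau$, using the cut-off Gaussians as test sections. For large $t$, the number of eigenvalues of $B_{t,y}^2$ in $[0,\delta t]$ with $\tau=\pm1$ equals the dimension of the corresponding part of $\bigoplus_p\ker B_p$. The nonzero eigenvalues occur equally often for the two signs, and the formula follows.
\end{proof}

Since $N=2q|\deg f|$, Lemmas \ref{osc} and \ref{sa} and Proposition \ref{index} prove Theorem \ref{cone}.

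\section{Supertrace estimates}\label{sec:str}

We now turn to Theorem \ref{str}, which needs two facts about matrices. For $\phi\in C^k(\R)$, let $\phi[x_0,\dots,x_k]$ denote the divided difference of order $k$. We use the Daleckii--Kre\u\i n formula, see \cite[\S2.3]{Hi}. It states that $A\mapsto\phi(A)$ is of class $C^k$ on Hermitian matrices and that, in an eigenbasis of $A$ with eigenvalues $\alpha_i$, the $(i_0,i_k)$ entry of its $k$-th derivative in the directions $X_1,\dots,X_k$ is
\begin{equation}\label{eq:DK}
\sum_{\pi\in\mathfrak S_k}\ \sum_{i_1,\dots,i_{k-1}}\phi[\alpha_{i_0},\dots,\alpha_{i_k}]\,(X_{\pi(1)})_{i_0i_1}\cdots(X_{\pi(k)})_{i_{k-1}i_k}.
\end{equation}

The proof of the first fact is given in the Appendix.

\begin{prop}\label{multi}
Let $A$ be a diagonal matrix with real entries $\mu_i$, let $C_0,\dots,C_n$ be matrices of operator norm at most one, and let $p(x)=x_+^{n+1}$. Then
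\[
\Big|\sum_{i_0,\dots,i_n}p[\mu_{i_0},\dots,\mu_{i_n}]\,(C_0)_{i_0i_1}(C_1)_{i_1i_2}\cdots(C_n)_{i_ni_0}\Big|\le(n+1)\Tr A_+ .
\]
\end{prop}

The second allows us to replace a contraction by the identity.

\begin{lemma}\label{wave}
Let $h(x)=(a-x)_+^3$, and let $A$ and $Y$ be Hermitian matrices with $\|Y\|\le1$. Then
\[
\int_{-1}^1\Tr h(A+zY)\,dz\le\int_{-1}^1\Tr h(A+z)\,dz .
\]
\end{lemma}

\begin{proof}
The function $\Phi(x,s)=\Tr h(A+xY+s)$ is of class $C^2$. Work in an eigenbasis of $A+xY+s$, with eigenvalues $\alpha_i$. The divided difference $h'[\alpha_i,\alpha_j]$ is the mean value of $h''$ between $\alpha_i$ and $\alpha_j$. Since $h''$ is convex and nonnegative,
\[
\Phi_{xx}=\sum_{i,j}h'[\alpha_i,\alpha_j]\,|Y_{ij}|^2\le\sum_{i,j}\frac{h''(\alpha_i)+h''(\alpha_j)}2\,|Y_{ij}|^2\le\sum_ih''(\alpha_i)=\Phi_{ss}.
\]
By d'Alembert's formula, for $z\geq0$,
\[
\Phi(z,0)+\Phi(-z,0)-\Phi(0,z)-\Phi(0,-z)=\frac12\iint_{|x|+|s|\le z}(\Phi_{xx}-\Phi_{ss})\,dx\,ds\le0 .
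\]
Integrate this over $0\le z\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{str}]
Suppose first that the Hilbert space has finite dimension. For $z\in\R^{n+1}$ put
\[
H_z=H+\sum_jz_jU_j,\qquad\psi(x)=\frac{(a-x)_+^{n+2}}{(n+2)!},\qquad G(z)=\Tr\tau\,\psi(H_z).
\]
The function $G$ is of class $C^{n+1}$. Conjugation by $e_j$ shows that it is odd in each $z_j$, so it vanishes on the coordinate hyperplanes. Therefore
\[
G(1,\dots,1)=\int_{[0,1]^{n+1}}\partial_0\partial_1\cdots\partial_nG\,dz .
\]
Since $\tau$ commutes with $H_z$, we have $\partial_0G=\Tr\big(\psi'(H_z)\,\tau U_0\big)$. Take the other $n$ derivatives using \eqref{eq:DK}, and note that $\psi'(x)=-p(a-x)/(n+1)!$. We obtain $n!$ terms. Each is $\pm1/(n+1)!$ times a sum as in Proposition \ref{multi}, with $A=a-H_z$ and with the contractions $U_{\pi(1)},\dots,U_{\pi(n)},\tau U_0$. Hence $|\partial_0\cdots\partial_nG|\le\Tr(a-H_z)_+$, and
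\begin{equation}\label{eq:basic}
\frac{\big|\Tr\tau\,(a-H-U)_+^{n+2}\big|}{(n+2)!}\le\int_{[0,1]^{n+1}}\Tr\,(a-H_z)_+\,dz .
\end{equation}

On the unit cube $H_z\ge H-n-z_0$. The function $\Tr(a+n+z_0-H)_+$ is nondecreasing in $z_0$, so its mean over $[0,1]$ is at most its mean over $[0,2]$. This gives \eqref{eq:str2}.

Next, integrate \eqref{eq:basic} twice in $a$, starting from $-\infty$. The spectrum of $H_z$ is unchanged when any $z_j$ changes sign, so we obtain
\[
\frac{\big|\Tr\tau\,(a-H-U)_+^{n+4}\big|}{(n+4)!}\le\frac1{6\cdot2^{n+1}}\int_{[-1,1]^{n+1}}\Tr\,(a-H_z)_+^3\,dz .
\]
Applying Lemma \ref{wave} to the variables $z_0,\dots,z_n$ in turn gives \eqref{eq:str4}.

In general, let $P_R$ be the spectral projection of $H$ for $(-\infty,R]$. It commutes with $\tau$ and the $e_j$. Hence $H$, $P_RU_jP_R$, $\tau$ and $e_j$ form a parity system on the finite dimensional range of $P_R$. The right sides of \eqref{eq:str4} and \eqref{eq:str2} for this system are at most the original ones. The union of the ranges of the $P_R$ is a form core for $H+U$. So in each eigenspace of $\tau$, the $k$-th eigenvalue of the compression of $H+U$ decreases to the $k$-th eigenvalue of $H+U$ as $R\to\infty$. Only finitely many of the latter lie below $a$, and therefore the left sides converge.
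\end{proof}

\section{Eigenvalue inequalities and scalar curvature}\label{sec:proofs}

We first remove the extra hypothesis of Theorem \ref{cone}. If $n$ is even, replace $M$ by the disjoint union of $M$ and a copy with the opposite orientation. On the second copy use the same operator $D$, and the map $f$ followed by a reflection of $S^n$. The involution $\omega$ changes sign on that copy, so its trace on the total kernel is zero. The degree and the multiplicity of each $\lambda_j$ are both doubled. Thus \eqref{eq:main}, and \eqref{eq:riesz2} below, for the union are equivalent to the same inequalities for $M$.

We may therefore use the parity system of Theorem \ref{cone}. As $B$ anticommutes with $\tau$, the nonzero eigenvalues of $B^2=H+U$ cancel in the supertrace. For $\Lambda>0$ and $k\geq1$ this gives
\begin{equation}\label{eq:MS}
\big|\Tr\tau\,(2\Lambda-H-U)_+^k\big|=(2\Lambda)^k\,|\ind B|=2^{k-n-2}\kappa N\Lambda^k .
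\end{equation}
The intervals $2m+1+[-1,1]$ tile $[0,\infty)$, so for every continuous $h\ge0$,
\begin{equation}\label{eq:tile}
\int_{-1}^1\Tr h(H+z)\,dz=\frac\kappa2\sum_j\int_0^\infty h(2\lambda_j+s)\,ds .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Take $a=2\Lambda$ in \eqref{eq:str4}. By \eqref{eq:MS} the left side is $4\kappa N\Lambda^{n+4}/(n+4)!$. Applying \eqref{eq:tile} in the variable $z_0$, we find that the right side is
\[
\frac{\kappa}{48\cdot2^{n+1}}\sum_j\int_{[-1,1]^n}(2\Lambda-2\lambda_j-z_1-\dots-z_n)_+^4\,dz .
\]
After the substitution $z=2u$ this is $\kappa/6$ times the left side of \eqref{eq:main}, which proves the inequality.

The spin Dirac operator of $S^n$ has $q=2^{\lfloor n/2\rfloor}$. Its eigenvalues are $\pm(\frac n2+k)$, $k\ge0$, each with multiplicity $q\binom{k+n-1}{k}$, see \cite{Ba1}. In other words, the $\lambda_j$ are the numbers $\sum_{i=1}^n(k_i+\frac12)$ with $(k_1,\dots,k_n)\in\N_0^n$, each repeated $N=2q$ times. The unit cubes centred at the points $(k_1+\frac12,\dots,k_n+\frac12)$ tile the positive orthant. So the left side of \eqref{eq:main} equals
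\[
N\int_{[0,\infty)^n}(\Lambda-u_1-\dots-u_n)_+^4\,du=N\frac{4!}{(n+4)!}\Lambda^{n+4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{eigen}]
In the same way, \eqref{eq:str2}, \eqref{eq:MS} and \eqref{eq:tile} give
\begin{equation}\label{eq:riesz2}
\sum_j\Big(\Lambda+\frac{n+1}2-\lambda_j\Big)_+^2\ge\frac{2N}{(n+2)!}\,\Lambda^{n+2}.
\end{equation}
Let $\lambda=\lambda_{k+1}$. We may assume that $\Lambda=\lambda-\frac{n+1}2$ is positive. The left side of \eqref{eq:riesz2} is then at most $k\lambda^2$, and Bernoulli's inequality yields
\[
\lambda-\frac{(n+1)(n+2)}{2n}\le\lambda\Big(1-\frac{n+1}{2\lambda}\Big)^{(n+2)/n}\le\Big(\frac{(n+2)!\,k}{2N}\Big)^{1/n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{poisson}]
With $\Lambda_+^{n+4}$ on the right, \eqref{eq:main} holds for all real $\Lambda$. Multiply by $\beta^5e^{-\beta\Lambda}/4!$ and integrate over $\R$. The result is
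\[
\Big(\frac{2\sinh(\beta/2)}\beta\Big)^n\sum_je^{-\beta\lambda_j}\ge N\beta^{-n},
\]
which is \eqref{eq:poisson}. A flat bundle on $S^n$ is trivial, so equality holds for it by Theorem \ref{main}.

Suppose that equality holds for one $\beta$. Both sides of \eqref{eq:main} are continuous in $\Lambda$, so they agree for all real $\Lambda$, and then \eqref{eq:poisson} is an equality for all $\beta$. By Weyl's law,
\[
\lim_{\beta\to0}\beta^n\Tr e^{-\beta|D|}=2q\,\frac{\vol(M)}{\vol(S^n)} .
\]
Hence $\vol(M)=|\deg f|\vol(S^n)\le\int_M|\det df|$. The singular values of $df$ are at most one, so they all equal one. Thus $f$ is a Riemannian covering, and since $n\geq2$ it is an isometry.

Now let $D$ be the spin Dirac operator twisted by a bundle $E$ with curvature $\Omega^E$. The Poisson trace determines the $\lambda_j$, so $D^2$ has the same heat trace as for the trivial flat bundle of the same rank. For an operator $\nabla^*\nabla+Z$ whose connection has curvature $\Omega$, the coefficient of $(4\pi t)^{-n/2}t^2$ in the heat trace is
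\[
\int_M\tr\Big(\tfrac12Z^2-\tfrac16\scal\, Z+\tfrac1{12}\sum_{a,b}\Omega_{ab}^2\Big)
\]
plus a term depending only on the metric and the rank \cite[\S4.1]{Gi}. By the Lichnerowicz formula, this coefficient for $D^2$ exceeds its value for the flat bundle by $\frac13\,2^{\lfloor n/2\rfloor}\int_M\sum_{a<b}|\Omega^E_{ab}|^2$. Therefore $\Omega^E=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{scalar}]
Let $D$ be the untwisted spin Dirac operator. By the Lichnerowicz formula, Kato's inequality and the hypothesis $L_M\ge0$, we have $D^2\ge\frac{n-1}4\ge\frac14$. Thus $D$ is invertible and \S\ref{sec:cone} applies to $M$ itself. Moreover all the parameters $\alpha=\lambda_j\pm\frac12$ in the proof of Lemma \ref{osc} are nonnegative. For $\alpha\ge0$ the $\ell^\alpha_m$ are the eigenfunctions of the Friedrichs extension of the operator in \eqref{eq:laguerre}. Hence $H$ is the Friedrichs extension of its restriction to $C_c^\infty(X,\calW)$.

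Let $\nabla$ be the spin connection on $\calW$, so that $K=-\gamma\sum_a\sfc(\theta^a)\nabla_a$. In the manner of Friedrich \cite{Fr}, define the unitary connection $\widetilde\nabla_a=\nabla_a-\frac12\gamma\,\sfc(\theta^a)$. Then $\widetilde\nabla^*\widetilde\nabla=\nabla^*\nabla-K+\frac n4$, while $K^2=\nabla^*\nabla+\frac14\scal$. Consequently
\[
H=-\partial_r^2+r^{-2}\big(\widetilde\nabla^*\widetilde\nabla+\tfrac14(\scal-n)\big)+r^2 .
\]
Let $H_0$ be the Friedrichs extension of the scalar operator $-\partial_r^2+r^{-2}(L_M-\frac14)+r^2$. By \eqref{eq:laguerre} its eigenvalues are $4m+2\nu+2$, where $\nu$ runs through the eigenvalues of $\sqrt{L_M}$.

After conjugation by $r^{n/2}$, the operators $H$ and $H_0$ are a connection Laplacian and the scalar Laplacian of $X$, plus the same scalar potential. Consider both on $[\epsilon,1/\epsilon]\times M$ with Dirichlet conditions. By semigroup domination \cite{HSU}, \cite{Gu}, the pointwise operator norm of the heat kernel of the first is at most the heat kernel of the second. As $\epsilon\to0$, the Dirichlet eigenvalues decrease to those of the Friedrichs extensions. We conclude that $\Tr e^{-\beta H/2}\le q\kappa\Tr e^{-\beta H_0/2}$, that is,
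\[
\frac\kappa2\,\frac{\Tr e^{-\beta|D|}}{2\sinh(\beta/2)}\le q\kappa\,\frac{\Tr e^{-\beta\sqrt{L_M}}}{2\sinh\beta}.
\]
Together with \eqref{eq:poisson} this gives
\[
\Tr e^{-\beta\sqrt{L_M}}\ge|\deg f|\,\frac{2\sinh\beta}{(2\sinh(\beta/2))^{n+1}}.
\]
The operator $\sqrt{L_{S^n}}$ acts as $k+\frac{n-1}2$ on spherical harmonics of degree $k$, and their dimensions have generating function $(1-x^2)(1-x)^{-n-1}$. So the last fraction is $\Tr e^{-\beta\sqrt{L_{S^n}}}$. Equality forces equality in \eqref{eq:poisson}, and then $f$ is an isometry.
\end{proof}

\section*{Appendix: The inequality for divided differences}

It remains to prove Proposition \ref{multi}. We express the sum as a contour integral of a product of resolvents, and then collect the poles of this product in a single unitary factor.

\subsection*{A contour integral}
Let $V(\zeta)$ be a rational matrix function which is bounded on the imaginary axis, and hence also at infinity. Define
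\[
T(V)=\frac1{2\pi i}\int_{\epsilon-i\infty}^{\epsilon+i\infty}V(\zeta)\,\frac{d\zeta}{\zeta^2},
\]
where $\epsilon>0$ is so small that $V$ has no pole with $0\le\operatorname{Re}\zeta\le\epsilon$. Closing the contour shows that $T(V)=0$ if $V$ has no pole in the right half-plane, and that $T(V)=V'(0)$ if it has none in the left half-plane. For distinct real numbers $\mu_0,\dots,\mu_n$, the residues at the positive points $1/\mu_j$ give
\[
T\Big(\prod_{j=0}^n(1-\mu_j\zeta)^{-1}\Big)=\sum_{\mu_j>0}\frac{\mu_j^{n+1}}{\prod_{k\ne j}(\mu_j-\mu_k)}=p[\mu_0,\dots,\mu_n].
\]
By continuity the two outer expressions agree for all real $\mu_j$. With $R(\zeta)=(1-\zeta A)^{-1}$, the sum in Proposition \ref{multi} is therefore
\[
\Tr T(RC_0RC_1\cdots RC_n).
\]

\subsection*{Factorization}
Let $\calS$ be the set of rational matrix functions which are holomorphic and of norm at most one in the closed right half-plane. For $\mu>0$ and an orthogonal projection $P$ of rank one, put
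\[
b_{\mu,P}(\zeta)=1-P+\frac{1+\mu\zeta}{1-\mu\zeta}\,P .
\]
This function is unitary on the imaginary axis and its inverse lies in $\calS$. Also $b_{\mu,P}(0)=1$ and $b_{\mu,P}'(0)=2\mu P$.

\medskip
\noindent\textbf{Lemma.} \emph{If $V$ is a product, in any order, of elements of $\calS$ and factors $b_{\mu_1,P_1},\dots,b_{\mu_k,P_k}$, then $|\Tr T(V)|\le2(\mu_1+\dots+\mu_k)$.}

\begin{proof}
We first move the factors $b$ to the left, which is an elementary case of the Kre\u\i n--Langer factorization \cite{KL}. Given $W\in\calS$ and $b_{\mu,P}$, choose a rank one orthogonal projection $Q$ whose range contains that of $W(1/\mu)P$. Since $b_{\mu,Q}^{-1}(1/\mu)=1-Q$, the function $W_1=b_{\mu,Q}^{-1}Wb_{\mu,P}$ has no pole at $1/\mu$. It is thus holomorphic and bounded in the right half-plane, and has norm at most one on the imaginary axis. By the maximum principle $W_1\in\calS$, and $Wb_{\mu,P}=b_{\mu,Q}W_1$. Repeating this step, we obtain
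\[
V=\calB W,\qquad\calB=b_{\mu_1,Q_1}\cdots b_{\mu_k,Q_k},\qquad W\in\calS,
\]
where the factors are numbered in their order of appearance.

The function $(\calB^{-1}-2)W$ has no pole in the right half-plane, so $T(V)=T\big((\calB-2+\calB^{-1})W\big)$. Now $\calB-2+\calB^{-1}=\calB^{-1}(\calB-1)^2$ vanishes to second order at $0$. We may therefore move the contour to the imaginary axis, where $\calB^{-1}=\calB^*$. This gives
\[
T(\calB W)=\frac1{2\pi}\int_{-\infty}^\infty\big(2-\calB(iy)-\calB(iy)^*\big)\,W(iy)\,\frac{dy}{y^2}.
\]
The matrix $2-\calB-\calB^*$ is nonnegative and $\|W\|\le1$. Comparing with the same formula for $W=1$, we find
\[
|\Tr T(\calB W)|\le\Tr T(\calB)=\Tr\calB'(0)=2(\mu_1+\dots+\mu_k),
\]
because $\calB$ has no pole in the left half-plane.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multi}]
Write $R=\frac12(1+\Theta)$, where $\Theta(\zeta)=(1+\zeta A)(1-\zeta A)^{-1}$. The function $\Theta$ is the product of an element of $\calS$ and one factor $b_{\mu,P}$ for each positive eigenvalue $\mu$ of $A$, counted with multiplicity. Expand
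\[
RC_0\cdots RC_n=2^{-n-1}\sum_{I\subset\{0,\dots,n\}}V_I,
\]
where $V_I$ is obtained by replacing $R$ by $\Theta$ in the positions belonging to $I$ and by $1$ in the others. The constants $C_j$ lie in $\calS$, so the Lemma gives $|\Tr T(V_I)|\le2|I|\Tr A_+$. The mean value of $2|I|$ over all subsets $I$ is $n+1$, which proves the proposition.
\end{proof}

\end{document}
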